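# Rectilinear Steiner Trees in $2^{O(\sqrt n)}$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that finds a minimum rectilinear Steiner tree of $n$ points in the plane in time $2^{O(\sqrt n)}$, up to a factor polynomial in the input length. The best previous bound was $2^{O(\sqrt n\log n)}$. This settles the planar case of a problem raised by de Berg, Bodlaender, Kisfaludi-Bak and Kolay. The same method finds an exact Euclidean Steiner tree of $n$ points with $B$-bit integer coordinates in time $2^{O(\sqrt{nB})}$ on a real RAM.

## 1. Introduction

Given a set $P$ of $n$ *terminals* in the plane, the Steiner tree problem asks for a shortest connected network containing $P$. The rectilinear ($\ell_1$) and Euclidean ($\ell_2$) versions are both NP-hard [11, 12].

### Previous results

For the rectilinear problem, the best bound known to us is $2^{O(\sqrt n\log n)}$. It is due to Smith [19] and to Fomin, Kolay, Lokshtanov, Panolan and Saurabh [10]; see also [1, 16].

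De Berg, Bodlaender, Kisfaludi-Bak and Kolay [4] removed the corresponding logarithm for Euclidean TSP. In their concluding remarks they raise the problem of doing the same for Rectilinear Steiner Tree. They note that their technique does not apply directly, because there are too many potential Steiner points.

For the Euclidean problem, enumerating topologies takes $2^{O(n\log n)}$ time (see [5]). On a real RAM, Smith [19] gave an exact $2^{O(n)}$ algorithm and a $(1+\varepsilon)$-approximation in time $(n/\varepsilon)^{O(\sqrt n)}$.

### New results

Assume that the coordinates are $B$-bit nonnegative integers.

**Theorem 1.** A minimum rectilinear Steiner tree of $n$ points in the plane can be computed deterministically with $2^{O(\sqrt n)}B^{O(1)}$ bit operations.

**Theorem 2.** A minimum Euclidean Steiner tree of $n$ points in the plane can be computed deterministically in time $2^{O(\sqrt{nB})}$ on a real RAM with square roots.

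Theorem 2 is subexponential in $n$ whenever $B=o(n)$. For polynomially bounded coordinates it gives $2^{O(\sqrt{n\log n})}$. Rounding an arbitrary instance to a grid with $B=O(\log(n/\varepsilon))$ also improves Smith's approximation bound to $2^{O(\sqrt{n\log(n/\varepsilon)})}$.

We do not treat dimensions $d\ge 3$. A refutation of the Exponential Time Hypothesis has recently been announced [18], as has a subexponential algorithm for weighted Steiner tree in graphs [20]. We use neither result and make no optimality claim.

### Method and credits

Our starting point is the algorithm of Figiel et al. [9] for embedding a virtual network into a tree. Its key idea is that the interaction across a tree edge is determined by the *subset* of request nodes on one side. After the tree is made binary, the optimum follows from a recurrence that splits a subset in two.

We run such a recurrence along a binary tree of disks. This tree depends on the unknown optimum. We show that its terminal subsets, together with their interfaces, nevertheless lie in a family of size $2^{O(\sqrt n)}$ that can be listed in advance.

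A disk boundary meets about $\sqrt n$ objects, and naming each of them outright costs $\Theta(\log n)$ bits. We instead name each object relative to the previous one. Long straight parts of the optimum still need many bits, but each is paid for only once, however many terminals attach to it. The *squares* of the naming costs then sum to $O(n)$, which is the condition a weighted planar separator argument needs.

We also use randomly shifted quadtrees [3], a packing property as in [4], separators of an unknown solution as in [10, 15], and noncrossing partitions as in [7]. Lemma 4 is a weighted form of an argument of Alon, Seymour and Thomas [2]; compare Djidjev [6]. Subset recurrences for Steiner trees go back to Dreyfus and Wagner [8].

## 2. Preliminaries

Assume $n\ge5$, and divide all coordinates by $2^B$, so that $P\subset[0,1)^2$. Lengths and distances use the norm $\|\cdot\|$ of the problem at hand.

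A *network* $N$ is a finite set of segments, where single points are allowed. Its length $|N|$ is the sum of their lengths, and it is connected if their union is. In $\ell_1$, any segment can be replaced by an axis-parallel path of the same length. Let OPT be the minimum length of a connected network containing $P$.

Cutting a Steiner tree at its terminals gives its *full components*. We use four classical facts.

**(F1)** (Hwang [14]; restated in [1].) There is a minimum rectilinear Steiner tree in which every full component consists of one *spine* and some *ribs*. The spine is an axis-parallel segment or L-shaped path joining two terminals. Each rib is a segment that joins a terminal perpendicularly to an interior point of the spine.

**(F2)** (Gilbert and Pollak [13].) There is a minimum Euclidean Steiner tree that is a plane straight-line tree in the convex hull of $P$, with maximum degree at most 3 and at most $n-2$ nonterminal vertices. At each nonterminal vertex, three edges meet at $120^\circ$.

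**(F3)** (Hex lemma.) Divide the boundary cycle of a triangulated disk into four consecutive paths $C_1,\dots,C_4$, with consecutive paths sharing an endpoint. A vertex set that meets every $C_1$–$C_3$ path contains a $C_2$–$C_4$ path.

**(F4)** (Dreyfus and Wagner [8].) A minimum Steiner tree for $k$ terminals in a weighted $v$-vertex graph can be found with $3^kv^{O(1)}$ arithmetic operations.

Fix an optimal tree $T$ as in (F1) or (F2), with corners counted as vertices. It is a plane straight-line tree with fewer than $3n$ vertices. The algorithm does not know $T$.

We assume that the algorithm does know a finite set $Q\subset[0,1)^2$ containing all vertices of $T$. In the rectilinear case, $Q$ consists of the at most $n^2$ points that take each coordinate from a terminal. In the Euclidean case, Lemma 6 supplies $Q$.

**Lemma 1.** There is a constant $\kappa$ such that, for every integer $t\ge0$, an axis-parallel square of side $r$ meets at most $\kappa4^t$ edges of $T$ of length at least $r/2^t$.

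*Proof.* By subdividing the square, it suffices to treat $t=0$. For each edge in question, choose a unit direction $u$ and a point $y$ on the edge. Choose $y$ within distance $r/2$ of the square and at distance at least $r/2$ from both ends.

Suppose two such edges satisfy $\|y-y'\|\le r/6$ and $\|u-u'\|\le1/3$. Write their endpoints as
$$a=y-\alpha u,\quad c=y+\delta u,\qquad a'=y'-\alpha'u',\quad c'=y'+\delta'u',$$
where $\alpha,\delta,\alpha',\delta'\ge r/2$. Then
$$\|a-a'\|\le r/6+|\alpha-\alpha'|+\tfrac13\min(\alpha,\alpha')<\max(\alpha,\alpha').$$
Likewise $\|c-c'\|<\max(\delta,\delta')$.

Delete the longer of the two edges. The other lies in one of the two resulting components, so $aa'$ or $cc'$ reconnects the tree. This gives a shorter network, a contradiction.

The pairs $(y/r,u)$ are therefore separated by a constant in a subset of $\mathbb R^4$ of bounded diameter. Hence there are $O(1)$ of them. ∎

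## 3. Short descriptions of terminal subsets

### The quadtree

Let $M=2n+1$ and choose a *shift* $s\in\{1,\dots,M-1\}$. For each integer $i\ge-1$, take the grid of horizontal and vertical lines at coordinates $-s/M+2^{-i}\mathbb Z$. Its open squares are called *cells*. No terminal lies on a grid line, because $M$ is odd. One cell of side 2 contains $[0,1)^2$.

A cell is *branching* if it is the smallest cell containing some two terminals. There are fewer than $n$ branching cells. Under inclusion they form a rooted tree $\mathcal H$.

The *groups* of a node $\nu$ of $\mathcal H$ are the nonempty terminal sets of its four quadrants. Each group is either a single terminal or the terminal set of a child of $\nu$. Since $n\ge5$, the root has a child.

We shrink the cells slightly to make their boundaries disjoint. Choose $\eta>0$ so that $n\eta$ is less than every positive distance between a point of $Q$ and a line supporting a side of a branching cell. For a node $\nu$ of depth $k\ge1$, move the sides of its cell inward by $k\eta$. Call the resulting closed square $\square_\nu$, and call its boundary the *fence* of $\nu$. Put $\square_{\rm root}=\mathbb R^2$.

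The *region* $R_\nu$ is $\square_\nu$ minus the interiors of the squares of its children. The construction has the following properties.

- Fences are pairwise disjoint.
- Every point of $Q$ in the cell of $\nu$ is interior to $\square_\nu$.
- A line through two points of $Q$ meets each fence at most twice.
- Regions are closed and path-connected, and they cover the plane.
- Distinct regions meet only if they belong to a parent and a child. Their intersection is then the child's fence.
- A terminal in $R_\nu$ is a singleton group of $\nu$. Given $\nu$, it can be named with two bits.

Let $\operatorname{cr}(e)$ be the number of fences that meet the edge $e$ of $T$.

**Lemma 2.** Choose the shift uniformly at random.

(a) The expectation of $\sum_e\operatorname{cr}(e)$ is $O(n)$.

(b) Let $\mathcal F$ be a set of at most $m$ fences, which may depend on the shift. For every integer $t\ge0$, the expected number of edges meeting a fence in $\mathcal F$ is $O(m4^t+n2^{-t}+1)$.

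*Proof.* Call an edge $e$ of length $\ell$ *$t$-bad* if it meets a line of a grid with spacing at least $2^t\ell$. The grids are nested, so only the finest such grid matters. Let its spacing be $2^{-i}$. If there is no such grid, or if $i=-1$, then $e$ is not $t$-bad.

Otherwise, the vertical lines of this grid have coordinates $z2^{-i}/M$, where $z\equiv-2^is\pmod M$. Since $M$ is odd, each integer $z$ corresponds to at most one shift. The projection of $e$ to the $x$-axis contains at most $2^{-t}M+1$ multiples of $2^{-i}/M$. The same holds for horizontal lines, so
$$\Pr[e\text{ is }t\text{-bad}]\le\frac{2(2^{-t}M+1)}{M-1}\le3\cdot2^{-t}+\frac1n.\tag{1}$$

If $e$ meets the fence of $\nu$, then it meets the boundary of the cell of $\nu$. Otherwise both ends of $e$ would lie in that cell, and $e$ would be interior to $\square_\nu$. Let $r$ be the side of the cell. It follows that $e$ is $t$-bad or $\ell>r/2^t$. By Lemma 1, the second case accounts for at most $\kappa4^t$ edges per fence. Together with (1), this proves (b).

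For (a), the edge–fence incidences with $r<\ell$ number at most $\kappa n$. Now fix $e$ and consider $r\ge\ell$. For each $t\ge0$, at most one grid has spacing in $[2^t\ell,2^{t+1}\ell)$. The edge meets at most four cells of that grid, and it meets their fences only if it is $t$-bad.

The values of $t$ for which $e$ is $t$-bad form an initial segment of the nonnegative integers, and there are fewer than $n$ fences. So the number of these incidences is at most
$$4\sum_{t=0}^{n-1}\mathbf 1[e\text{ is }t\text{-bad}].$$
By (1), its expectation is at most 28. ∎

### Itineraries

An *itinerary* of a polygonal curve is a decomposition
$$\gamma_1,\sigma_1,\gamma_2,\sigma_2,\dots,\gamma_m.$$
For a closed curve there is a final $\sigma_m$, and indices are cyclic. Each $\gamma_i$ is a possibly trivial path in a specified region $R_{\nu_i}$. Each $\sigma_i$ is of one of two kinds.

- A *step* is a single point. Then $\nu_{i+1}$ is equal or adjacent to $\nu_i$ in $\mathcal H$, so $O(1)$ bits name it given $\nu_i$.
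- A *jump* is a segment with no terminal in its relative interior. It lies on a line through two points of $Q$.

The *data* of the itinerary are the nodes $\nu_i$, the kind of each $\sigma_i$, and the supporting line of each jump.

**Lemma 3.** Given the data of an $m$-node itinerary of a simple closed curve $\gamma$, one can list $2^{O(m)}$ subsets of $P$, one of which is the set of terminals strictly inside $\gamma$. Each subset takes polynomial time.

*Proof.* Call a terminal *free* if it lies in some $R_{\nu_i}$. Every terminal on $\gamma$ is free. We first modify the itinerary so that each $\sigma_i$ has only constantly many possibilities.

For a jump $\sigma_i$, transfer its maximal initial segment in $R_{\nu_i}$ to $\gamma_i$. From what remains, transfer the maximal final segment in $R_{\nu_{i+1}}$ to $\gamma_{i+1}$. Either the jump becomes a step, or its ends now lie on the boundaries of the two regions. Each region is bounded by at most five fences, so the known line leaves at most ten choices for each end.

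For a step, the set $R_{\nu_i}\cap R_{\nu_{i+1}}$ is path-connected. Insert an excursion within this set to a canonical fence corner and back along the same route. Make that corner the step. This changes no winding number around a nonfree terminal.

Enumerate the at most $101^m$ possibilities for all the $\sigma_i$. Replace each $\gamma_i$ by a canonical path $\gamma_i'$ in $R_{\nu_i}$ with the same ends, for example the straight segment with detours along the children's fences. For the correct choices, this gives a known closed curve $\gamma'$.

The path $\gamma_i$ followed by the reverse of $\gamma_i'$ is a closed curve in $R_{\nu_i}$. Its winding number is zero outside $\square_{\nu_i}$ and constant on the interior of each child's square.

Start with the set of nonfree terminals around which $\gamma'$ has odd winding number. By the preceding paragraph, taking symmetric differences with suitable groups of $\nu_1,\dots,\nu_m$ makes this set correct on all nonfree terminals. Every free terminal is a singleton group of one of these nodes, so it can be corrected in the same way. There are at most $2^{4m}$ choices of groups. ∎

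## 4. Splitting disks

The weight of a path, cycle or vertex set is the sum of its vertex weights.

**Lemma 4.** Let $G$ be a simple triangulation of the sphere with positive vertex weights $w$, and put $\rho=(\sum_vw(v)^2)^{1/2}$. Call a closed disk *light* if it is bounded by a cycle of $G$ of weight at most $10\rho$. Every light disk that is not a single face can be split by a path of $G$ into two light disks.

*Proof.* Let $D$ be the disk and $C$ its boundary. Every vertex has weight at most $\rho$. A *crosscut* is a path that has distinct ends on $C$ and otherwise lies in the interior of $D$.

A crosscut consisting of one edge gives two light disks, so assume there is none.

Suppose first that $w(C)\le9\rho$. Take an edge $uv$ of $C$ and its incident triangle $uvx$ in $D$. Since $D$ is not this triangle and has no one-edge crosscut, $x$ is interior. The crosscut $uxv$ gives boundaries of weights at most $3\rho$ and $10\rho$.

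Now suppose that $w(C)>9\rho$ and that no crosscut gives two light disks. Then every crosscut is heavier than one of the two arcs of $C$ with the same ends. Otherwise both new boundaries would have weight at most $w(C)$. By replacing crosscuts with such arcs, we see that any path in $D$ between two vertices of $C$ weighs at least as much as the lighter arc between them.

Divide $C$ into four paths $C_1,\dots,C_4$ as in (F3), each of weight at least $w(C)/4-\rho>\rho$. An arc joining two opposite paths contains one of the other two. Hence every $C_1$–$C_3$ path and every $C_2$–$C_4$ path in $D$ has weight greater than $\rho$.

Let $f(v)$ be the minimum weight of a path in $D$ from $C_1$ to $v$. For $0<t\le\rho$, put
$$V_t=\{v\in D: f(v)-w(v)<t\le f(v)\}.$$
On any $C_1$–$C_3$ path, the first vertex with $f\ge t$ lies in $V_t$. By (F3), $V_t$ contains a $C_2$–$C_4$ path, so $w(V_t)>\rho$.

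Each vertex $v$ lies in $V_t$ for an interval of values of $t$ of length at most $w(v)$. Therefore
$$\rho^2=\sum_vw(v)^2\ge\int_0^\rho w(V_t)\,dt>\rho^2,$$
a contradiction. ∎

## 5. The subset recurrence

Fix a shift. Let $\Gamma$ be the plane multigraph formed by $T$ and the fences. Its vertices are the vertices of $T$, the points where $T$ meets a fence, and possibly $O(n)$ further points of $T$.

Every fence separates two terminals and therefore meets $T$. Thus the subdivided $T$ is a spanning tree of $\Gamma$, and all other edges of $\Gamma$ are arcs of fences.

A *block* $\beta$ is a finite object that determines a connected network $N(\beta)$ and a set $P(\beta)$ of terminals on that network.

A *piece decomposition* partitions $V(\Gamma)$ into subtrees of the subdivided $T$, called *pieces*. Contracting them turns $T$ into a tree $\tau$. Each piece $X$ has a weight $w(X)\ge1$ and a block whose terminal set is $P\cap X$. Distinct pieces have distinct blocks, and we identify a piece with its block. We require two conditions.

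**(C1) Cost.**
$$\sum_X|N(X)|+\sum_{XY\in E(\tau)}\operatorname{dist}(N(X),N(Y))\le\mathrm{OPT}.$$

**(C2) Short descriptions.** Consider a possibly trivial path in a piece $X$ that starts in $R_\nu$ and ends in $R_{\nu'}$. It has an itinerary from $\nu$ to $\nu'$ such that, given $\nu$, the itinerary data and the block of $X$ can be described with $O(w(X))$ bits.

Descriptions are self-delimiting and spend at least one bit per itinerary node. The decoder knows only $P$, $Q$ and the shift. It must process a $k$-bit description, including computing the block's network, in time $2^{O(k)}\operatorname{poly}(B,|Q|)$.

**Proposition 5.** Let $W$ be given. Suppose that for some shift, $\sum_e\operatorname{cr}(e)=O(n)$ and there is a piece decomposition with $n+\sum_Xw(X)^2\le W$. Then a minimum Steiner tree can be found in time $2^{O(\sqrt W)}\operatorname{poly}(B,|Q|)$.

*Proof.* We run the algorithm below for all $2n$ shifts and keep the best result. Steps 1, 2 and 4 analyze the promised shift.

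**Step 1: a binary tree of disks.** Contract the pieces of $\Gamma$ and subdivide every fence arc twice. The result is a simple connected plane graph with at least three vertices.

In each face, with boundary walk $v_1,\dots,v_k$, add a new cycle $u_1,\dots,u_k$. Add the edges $u_iv_i$ and $u_iv_{i+1}$, and a center adjacent to all the $u_i$. This gives a simple triangulation $G$ with $O(n)$ vertices that contains $\tau$ as a subgraph. Give each new vertex weight 1, so that $\rho=O(\sqrt W)$.

Choose a triangle $u_iv_{i+1}u_{i+1}$ in which $v_{i+1}$ is a piece $X_0$. This triangle has no edge of $\tau$. Let $D_0$ be the closure of its complement on the sphere.

Applying Lemma 4 repeatedly gives a binary tree of light disks. Its root is $D_0$, its leaves are triangles, and its depth is $O(n)$.

Assign each edge of $\tau$ to one incident triangle. For each disk $D$ in the binary tree, define:

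- $S(D)$, the set of pieces on its boundary;
- $I(D)$, the set of pieces strictly inside it;
- $A(D)$, the set of terminals in the pieces of $I(D)$;
- $\tau(D)$, the set of edges assigned to its triangles;
- $\Pi(D)$, the partition of $S(D)$ given by connectivity through $\tau(D)$.

A *state* is a triple $(A,S,\Pi)$, where $A\subseteq P$, $S$ is a set of blocks, and $\Pi$ is a partition of $S$. The state of $D$ is $(A(D),S(D),\Pi(D))$.

**Step 2: listing the states.** Contracting trees preserves faces. We may therefore draw all additions of Step 1 in $\Gamma$ itself, using polygonal arcs. Each edge of $G$ then corresponds to a curve lying in a single region.

The boundary cycle $C$ of a disk $D$ lifts to a simple closed curve $\gamma$: at each piece on $C$, insert the path in that piece between the two incident edges of $C$. The pieces not on $C$ are separated by $\gamma$ exactly as they are by $C$.

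We describe an itinerary of $\gamma$ as follows. Name the region of one edge using $O(\log n)$ bits, and walk around $C$. Use a step at each new vertex, and use (C2) at each piece. This describes the itinerary data, and the blocks of $S(D)$ in cyclic order, with
$$O(w(C)+\log n)=O(\sqrt W)$$
bits.

Lemma 3 now gives $2^{O(\sqrt W)}$ candidates for the set of terminals inside $\gamma$. The set $A(D)$ is obtained from the correct candidate, or from its complement, by removing the sets $P(X)$ for $X\in S(D)$.

The edges of $\tau(D)$ are drawn in $D$ without crossings. So $\Pi(D)$ is a noncrossing partition in the cyclic order of $S(D)$. There are at most $4^{|S(D)|}=2^{O(\sqrt W)}$ such partitions.

The algorithm tries all bit strings of the stated length and all the subsequent choices, discarding malformed strings. This produces a list of $2^{O(\sqrt W)}$ states that includes the state of every disk in the binary tree.

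**Step 3: the recurrence and its soundness.** Write $N(S)$ for the union of the networks of the blocks in $S$. A network $F$ *realizes* $(A,S,\Pi)$ if the following hold in $F\cup N(S)$:

- the blocks in each class of $\Pi$ are connected to one another;
- every terminal of $A$ is connected to $N(S)$.

For each listed state we maintain a value. Whenever the value is finite, we also keep a realizing network of at most that length.

If $A=\emptyset$, initialize the value by connecting each class of $\Pi$ with a minimum spanning tree, using the distances between the blocks' networks. All other values start at $\infty$.

Now consider listed states $x_1=(A_1,S_1,\Pi_1)$, $x_2=(A_2,S_2,\Pi_2)$ and $x=(A,S,\Pi)$. Put $S^*=S_1\cup S_2$, and let $\Pi^*$ be the partition of $S^*$ generated by $\Pi_1$ and $\Pi_2$. Call the triple *compatible* if:

1. $S\subseteq S^*$ and $A\subseteq A_1\cup A_2\cup\bigcup_{\beta\in S^*}P(\beta)$;
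2. every class of $\Pi^*$ meets $S$;
3. every class of $\Pi$ lies in a class of $\Pi^*$.

For a compatible triple, update
$$\operatorname{val}(x)\leftarrow\min\Bigl\{\operatorname{val}(x),\ \operatorname{val}(x_1)+\operatorname{val}(x_2)+\sum_{\beta\in S^*\setminus S}|N(\beta)|\Bigr\}.$$

To see that this is sound, let $F_1,F_2$ realize $x_1,x_2$, and put $F=F_1\cup F_2\cup N(S^*\setminus S)$. In $F\cup N(S)$, every class of $\Pi^*$ is connected. By condition 3, so is every class of $\Pi$. By conditions 1 and 2, every terminal of $A$ is connected to $N(S)$. Thus $F$ realizes $x$.

Perform $O(n)$ rounds of all updates, each round using the values from the previous one. Then minimize $\operatorname{val}(x)+|N(\beta)|$ over the states with $S=\{\beta\}$ and $A\cup P(\beta)=P$. For any shift, a finite result supplies a network of at most that length that connects all of $P$.

**Step 4: optimality.** We claim that once the number of rounds reaches the height of $D$, the state of $D$ has value at most
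$$\sum_{X\in I(D)}|N(X)|+\sum_{XY\in\tau(D)}\operatorname{dist}(N(X),N(Y)).\tag{2}$$
For a triangle, this follows from the initialization.

Suppose $D$ splits into $D_1$ and $D_2$. The set $S^*\setminus S(D)$ consists of the pieces interior to the splitting path. Hence
$$I(D)=I(D_1)\sqcup I(D_2)\sqcup(S^*\setminus S(D)),\qquad \tau(D)=\tau(D_1)\sqcup\tau(D_2).$$
This gives condition 1. It also shows that the update yields (2), provided conditions 2 and 3 hold.

A path in $\tau(D)$ can switch between $\tau(D_1)$ and $\tau(D_2)$ only at a common boundary piece. Thus $\Pi^*$ is exactly the connectivity partition of $S^*$ in $\tau(D)$, which gives condition 3.

Finally, follow the path in $\tau$ from an interior piece of $D$ toward $X_0$. The piece $X_0$ is not interior to $D$, and every $\tau$-edge at an interior piece belongs to $\tau(D)$. So this path reaches $S(D)$ within $\tau(D)$. This gives condition 2 and proves the claim.

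We have $S(D_0)=\{X_0\}$ and $A(D_0)\cup P(X_0)=P$. By (2) and (C1), the algorithm returns a network of length at most OPT.

The running time is polynomial in the number of states, $B$ and $|Q|$, apart from the decoding time already allowed. ∎

## 6. Proof of Theorem 1

**Pieces.** Take $T$ as in (F1). If a spine has no vertex of $\Gamma$ in its interior, add its midpoint as a vertex. There are two kinds of pieces.

- For each spine, the vertices of $\Gamma$ in its interior form a piece $X$. Its block is the ordered pair $(p,q)$ of end terminals such that the spine runs horizontally from $p$ and then vertically to $q$. Either leg may be trivial. The network $N(X)$ is the whole spine, and $P(X)=\emptyset$. Let $\widehat X$ denote the whole spine.
- For each terminal $p$, the vertex $p$ and the vertices of $\Gamma$ interior to its ribs form a piece $X$. Its block is $p$, with $N(X)=P(X)=\{p\}$. Let $\widehat X$ be the union of $p$ and its ribs.

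There are fewer than $2n$ pieces. Each $\widehat X$ is connected, and every edge of $T$ belongs to exactly one of them.

An edge of $\tau$ either joins a spine to one of its end terminals or corresponds to a rib. In the first case the distance between the two networks is zero. In the second it is at most the length of the rib. Thus (C1) holds.

**Weights.** For every integer $j\ge2$, partition $\mathcal H$ into connected *$j$-clusters* as follows. Repeatedly detach the remaining subtree of a lowest nonroot node whose remaining subtree has at least $2^{j-2}$ nodes.

Each node has at most four children, so every cluster, including the final one at the root, has at most $2^j$ nodes. Let $\mathcal F_j$ be the set of fences of the roots of the detached subtrees. Then $|\mathcal F_j|\le4n/2^j$.

Define
$$w(X)=\min\{j\ge2:\widehat X\text{ meets no fence in }\mathcal F_j\}.$$
This is well defined, because $\mathcal F_j$ is empty when $2^j>4n$.

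If $w(X)>j$, then some edge of $T$ in $\widehat X$ meets a fence in $\mathcal F_j$. For $2^j\le4n$, Lemma 2(b) with $t=\lceil j/3\rceil$ therefore gives
$$\mathbb E\,|\{X:w(X)>j\}|=O(n2^{-j/3}).$$
For larger $j$ this set is empty. Consequently,
$$\mathbb E\sum_Xw(X)^2\le8n+\sum_{j\ge2}(2j+1)\,O(n2^{-j/3})=O(n).$$
Together with Lemma 2(a), this shows that some shift satisfies
$$\sum_e\operatorname{cr}(e)+\sum_Xw(X)^2=O(n).$$

**Descriptions.** To verify (C2), let $j=w(X)$ and write $j$ in unary.

Regions in different $j$-clusters meet only along fences in $\mathcal F_j$. The connected set $\widehat X$ avoids these fences. Hence all regions meeting $\widehat X$ belong to one $j$-cluster, namely the one containing the given starting node. The decoder can compute this cluster, so $j$ bits name any of these regions.

The one or two terminals defining the block lie in $\widehat X$. Each can be named by its region and two further bits.

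A path in $X$ consists of at most two segments, each with no terminal in its interior. Each segment lies on the horizontal or vertical line through a named terminal, so $O(1)$ bits identify that line. Use these segments as jumps and name the regions at their ends. For a trivial path, use a step. The description has $O(j)$ bits, as required.

Proposition 5 now applies with $W=O(n)$ and $|Q|\le n^2$. All numbers used are rationals of bit length polynomial in $n$ and $B$. The running time is $2^{O(\sqrt n)}B^{O(1)}$. ∎

## 7. Proof of Theorem 2

We first construct $Q$. The principle of [9] has a geometric counterpart here. Once the edge directions are known, the line containing a tree edge is determined by the terminals on one side of it, regardless of the topology on that side. The computation uses Maxwell's length formula [13], and the points it produces are Melzak's equilateral points [17].

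**Lemma 6.** In the Euclidean case, one can compute a set $Q\supseteq V(T)$ of size $2^{O(\min(n,B))}$ in time $2^{O(\min(n,B))}B^{O(1)}$.

*Proof.* Identify the plane with $\mathbb C$. Let $\mu$ be the group of sixth roots of unity, and put
$$\Lambda=\Bigl\{\sum_{p\in P}c_p\,p:\ c_p\in\mu\cup\{0\}\Bigr\}.$$
Clearly $|\Lambda|\le7^n$.

Every element of $\mu$ has the form $a+a'e^{i\pi/3}$ with $a,a'\in\{0,\pm1\}$. Since the unscaled coordinates are $B$-bit integers, it follows that $|\Lambda|\le(2n2^B+1)^4$. Also $n\le4^B$. Hence $|\Lambda|=2^{O(\min(n,B))}$. We compute $\Lambda$ by adding one terminal at a time and removing duplicates.

Let $F$ be a full component of $T$. By (F2), all its edge directions lie in $u\mu$ for some unit complex number $u$. Let $F'$ be a subtree of $F$ in which every vertex has degree 1 or 3. For a leaf $z$ of $F'$, let $u\epsilon_z$ be the unit direction of its edge, pointing toward $z$. Then
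$$|F'|=\sum_{z\text{ leaf of }F'}\overline{u\epsilon_z}\,z.\tag{3}$$
Indeed, an edge from $x$ to $y$ with unit direction $d$ has length $\bar d(y-x)$. When these expressions are summed, the three contributions at each degree-3 vertex cancel.

Taking $F'=F$ gives $u|F|\in\Lambda$. Since $\mu\Lambda=\Lambda$, every edge of $F$ is parallel to a nonzero element of $\Lambda$.

Next let $F'$ consist of an edge $xy$ and everything in $F$ on the side of $x$. Its leaves are $y$ and a set $A$ of terminals. By (3),
$$y-u\epsilon_y|F'|=-\sum_{p\in A}\epsilon_y\overline{\epsilon_p}\,p\in\Lambda.$$
The left side is a point on the line $xy$.

Thus every edge of $T$ lies on one of at most $|\Lambda|^2$ known lines. Every nonterminal vertex is the intersection of two nonparallel such lines. Let $Q$ consist of $P$ and all such intersections in $[0,1)^2$. ∎

Put $b=\lceil\log_2|Q|\rceil$. Then $\log_2n\le b=O(\min(n,B))$. By Lemma 2(a), we may fix a shift with $\sum_e\operatorname{cr}(e)=O(n)$.

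**Pieces.** Root $T$, and let $e_v$ be the parent edge of a nonroot vertex $v$. Give $v$ *mass* $1+\min(\operatorname{cr}(e_v),b)$, and give the root mass 1. The total mass is $O(n)$.

Repeatedly mark a lowest vertex whose remaining subtree has mass at least $b$, and detach that subtree. This marks $O(n/b)$ vertices. Close the marked set under lowest common ancestors in $T$, which at most doubles its size. Every component of $T$ minus the marked vertices now has mass less than $b$ and at most two marked neighbors.

Call these components, and the individual marked vertices, *parts*. Since $T$ has maximum degree at most 3, there are $O(n/b+1)$ parts. Each has mass at most $b+1$ and at most three edges leaving it.

A piece $X$ consists of a part together with the vertices of $\Gamma$ interior to the edges $e_v$, for $v$ in that part. Put $w(X)=b$.

The block of $X$ consists of $P\cap X$ and the set $Y(X)$ of vertices of the part incident with leaving edges. Its network is a shortest tree connecting $(P\cap X)\cup Y(X)$ with vertices in $Q$. The decoder computes this tree by (F4), within the allowed time.

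This network is no longer than the subtree of $T$ induced by the part. The distance between the networks of adjacent pieces is at most the length of the edge of $T$ joining their parts. Hence (C1) holds.

**Descriptions.** Any subsegment of $e_v$ has an itinerary, between prescribed end regions, whose description length is at most a constant times the mass of $v$:

- If $\operatorname{cr}(e_v)\le b$, cut the subsegment where it meets fences and use steps.
- Otherwise use one jump. Naming the ends of $e_v$ in $Q$ and the target region takes $O(b)$ bits.

Therefore any path in $X$ can be described with $O(b)$ bits.

The set $Y(X)$ takes another $O(b)$ bits. To describe $P\cap X$, name the region of one vertex of the part. Then describe a walk around the part that traverses each edge twice, and spend $O(1)$ further bits at each terminal. This also takes $O(b)$ bits, so (C2) holds.

Finally, since $b=O(n)$,
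$$n+\sum_Xw(X)^2=O(nb+b^2)=O(nb).$$
Proposition 5 gives running time
$$2^{O(\sqrt{nb})}\operatorname{poly}(B,2^b)=2^{O(\sqrt{nB})}.\qquad∎$$
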